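\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\JJ{{\mathcal J}}
\newcommand\EE{{\mathcal E}}
\newcommand\A{{\mathcal A}}
\newcommand\Ge{{\mathcal G_\varepsilon^d}}
\newcommand\eps{\varepsilon}
\newcommand\f{\frac}

\title[A short proof of the singular limit of metric grids]{A short proof of the singular limit\\ of NLS ground states on metric grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dovetta's theorem that action and energy ground states of the nonlinear Schr\"odinger equation on cubic metric grids converge in $H^1(\R^d)$ to those of $\R^d$ as the edgelength $\eps$ vanishes. The proof covers all dimensions, powers and rates of the original statement. It rests on one elementary estimate for the oscillation of a function on the cells of the grid, and it uses no previous result on metric graphs. The same estimate, combined with the equation, improves the error on the ground state levels to $O(\eps^2)$.
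\end{abstract}

\maketitle

\section{Introduction}

A cubic metric grid is the union of the segments that join neighbouring points of the lattice $\eps\Z^d$. It is one--dimensional, but it fills $\R^d$ as $\eps\to0$, so one expects variational problems on it to approach their Euclidean counterparts. This paper concerns the ground states of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\Delta v+|v|^{p-2}v=\omega v\qquad\text{in }\R^d,
\end{equation}
where $d\ge2$, $\omega>0$ and $2<p<2^*$, with $2^*=\f{2d}{d-2}$ for $d\geq3$ and $2^*=\infty$ for $d=2$.

Two minimization problems are attached to \eqref{eq:nls}. Define the energy and the action by
\[
E_{\R^d}(v):=\f12\|\nabla v\|_{L^2(\R^d)}^2-\f1p\|v\|_{L^p(\R^d)}^p,\qquad J_{\omega,\R^d}(v):=E_{\R^d}(v)+\f\omega2\|v\|_{L^2(\R^d)}^2 .
\]
The level $\JJ_{\R^d}(\omega)$ is the infimum of the action on the Nehari manifold, that is, among the nonzero $v\in H^1(\R^d)$ with $J_{\omega,\R^d}'(v)v=0$. For $p<2+\f4d$, the level $\EE_{\R^d}(\mu)$ is the infimum of the energy among the $v\in H^1(\R^d)$ of mass $\|v\|_{L^2(\R^d)}^2=\mu$. Minimizers are called action and energy ground states, respectively.

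On grids, existence for the analogous problems is studied in \cite{AD,ADST,DDGST}. Dovetta \cite[Theorems 2.1--2.2]{D} proved that, as $\eps\to0$, the levels on the grid converge to those in $\R^d$ at an explicit rate, and that the piecewise--affine extensions of the ground states converge in $H^1(\R^d)$. The method has since been carried over to doubly nonlinear models on planar grids \cite{BBDT} and, by He and Ji \cite{HJ}, to discrete lattices. The latter paper builds on the estimates of \cite{D}. It adds a further Gagliardo--Nirenberg inequality to remove an arbitrarily small loss in the rate, and notes that the same can be done on metric grids.

The proof in \cite[Sections 3--6]{D} is long. It requires two families of Gagliardo--Nirenberg inequalities on grids, a chain of comparisons through an intermediate edgewise linear function, two--sided a priori bounds on rescaled grids, and two concentration--compactness arguments. We show here that one estimate on oscillations and one compactness argument are enough.

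\section{Setting and main results}\label{sec:main}

Let $\Ge\subset\R^d$ be the grid with vertices $\eps\Z^d$ and with an edge between any two vertices at distance $\eps$. The space $H^1(\Ge)$ consists of the continuous real functions $u$ that are $H^1$ on each edge and satisfy $u,u'\in L^2(\Ge)$. Each cube $C_k:=\eps k+[0,\eps]^d$, $k\in\Z^d$, splits into the $d!$ simplexes
\[
S_{k,\sigma}:=\eps k+\left\{y\in\R^d\,:\,0\le y_{\sigma(1)}\le\dots\le y_{\sigma(d)}\le\eps\right\},
\]
indexed by the permutations $\sigma$ of $\{1,\dots,d\}$. The extension $\A u:\R^d\to\R$ is the continuous function that is affine on every simplex and equals $u$ on $\eps\Z^d$.

As in \cite{D}, the functionals on the grid are
\[
\widetilde E_{\Ge}(u):=\f12\|u'\|_{L^2(\Ge)}^2-\f1{dp}\|u\|_{L^p(\Ge)}^p,\qquad
\widetilde J_{\omega,\Ge}(u):=\widetilde E_{\Ge}(u)+\f\omega{2d}\|u\|_{L^2(\Ge)}^2 .
\]
Their levels $\widetilde\JJ_{\Ge}(\omega)$, $\widetilde\EE_{\Ge}(\mu)$ and their ground states are defined as in $\R^d$. The Lagrange multiplier of an energy ground state $u$ is
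\[
\mathcal L_{\Ge}(u):=\f{\f1d\|u\|_{L^p(\Ge)}^p-\|u'\|_{L^2(\Ge)}^2}{\|u\|_{L^2(\Ge)}^2}.
\]

Besides the Sobolev embedding, we quote only the following classical facts, all of which concern $\R^d$. For (A) and (B) see \cite[Chapter 8]{C} and \cite{K}.
\begin{itemize}
\item[(A)] Equation \eqref{eq:nls} has a unique positive solution $\varphi_\omega\in H^1(\R^d)$ with maximum at the origin, and its translates are exactly the nonnegative action ground states. It is of class $C^2$, its second derivatives are bounded, and $\varphi_\omega+|\nabla\varphi_\omega|\le Ce^{-c|x|}$ for some $C,c>0$.
\item[(B)] If $p<2+\f4d$ and $\mu>0$, there is exactly one $\omega_\mu>0$ such that $\phi_\mu:=\varphi_{\omega_\mu}$ has mass $\mu$, and $E_{\R^d}(\phi_\mu)=\EE_{\R^d}(\mu)<0$.
\item[(C)] If $(v_n)$ is bounded in $H^1(\R^d)$ and does not tend to $0$ in $L^p(\R^d)$, then, up to a subsequence and translations, it converges weakly in $H^1(\R^d)$ and almost everywhere to some $v\ne0$ \cite[Lemma I.1]{L}. In that case $\|v_n\|_{L^p}^p-\|v_n-v\|_{L^p}^p\to\|v\|_{L^p}^p$ \cite{BL}.
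\end{itemize}

The rates are expressed through the exponent
\[
s(q):=\min\left\{1,\ d-\f{d-2}2\,q\right\}\in(0,1],\qquad q\in[2,2^*).
\]

\begin{theorem}\label{thm:action}
Let $d\ge2$, $p\in(2,2^*)$ and $\omega>0$.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all small $\eps$,
\[
\left|\eps^{d-1}\widetilde\JJ_{\Ge}(\omega)-\JJ_{\R^d}(\omega)\right|\le C\eps^{s(p)}.
\]
\item[(ii)] If $u_\eps$ are positive ground states of $\widetilde J_{\omega,\Ge}$, there are points $x_\eps\in\R^d$ such that $\A u_\eps(\cdot-x_\eps)\to\varphi_\omega$ in $H^1(\R^d)$ as $\eps\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:energy}
Let $d\ge2$, $p\in\left(2,2+\f4d\right)$ and $\mu>0$.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all small $\eps$,
\[
\left|\eps^{d-1}\widetilde\EE_{\Ge}\left(\f{d\mu}{\eps^{d-1}}\right)-\EE_{\R^d}(\mu)\right|\le C\eps^{s(p)}.
\]
\item[(ii)] If $u_\eps$ are positive ground states of $\widetilde E_{\Ge}$ at mass $d\mu/\eps^{d-1}$, there are points $x_\eps\in\R^d$ such that $\A u_\eps(\cdot-x_\eps)\to\phi_\mu$ in $H^1(\R^d)$ as $\eps\to0$. Moreover, $\mathcal L_{\Ge}(u_\eps)\to\omega_\mu/d$.
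\end{itemize}
\end{theorem}

These statements contain \cite[Theorems 2.1--2.2]{D}. Indeed, $s(p)=1$ if $d=2$ or $p\le\f{2^*}2+1$. Otherwise $s(p)=\f{d-2}2(2^*-p)$, which is the exponent of \cite{HJ}, whereas \cite{D} has $s(p)-\gamma$ for every $\gamma>0$. The other results of \cite{D}, on multiplicity, optimal constants and non--cubic grids, are not considered here.

The simplification comes from the way $u$ is compared with $\A u$. In \cite{D} the error in the nonlinear term is controlled by $\eps\int|u|^{p-1}|u'|$. Since $u'$ is only in $L^2$, this calls for the $L^{2(p-1)}$ norm of $u$, and hence for new inequalities when $2(p-1)>2^*$. We replace $\eps|u'|$ by the oscillation of $u$ on the edges of each cube. The oscillation bounds the difference between $u$ and $\A u$ pointwise. It is also a step function, so all its $L^r$ norms with $r\ge2$ are controlled by its $L^2$ norm, and H\"older's inequality never has to leave the Sobolev range. The resulting comparison holds for every $u\in H^1(\Ge)$ and supplies the one a priori bound that we need.

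Several ingredients are borrowed. The plan of restricting for upper bounds and extending for lower bounds is that of \cite{D}. The maps $\pi_j$ below are implicit in the proof of \cite[Lemma 4.1]{D}, where they are applied to functions on $\R^d$. The gradient inequality \eqref{eq:grad}, which we reprove, is part of \cite[Lemma 4.4]{D}. The use of $\ell^2\subset\ell^r$ is the usual inverse estimate of finite element theory. Both this and the gradient computation were used for the discrete NLS equation in dimension $d\leq2$ by Bambusi and Penati \cite{BP}. Lemma \ref{lem:comp} is the standard argument based on (C). We avoid a second compactness argument through the comparison of action and energy due to Dovetta, Serra and Tilli \cite{DST}.

The proofs of the two theorems use neither the existence of ground states on the grid nor the equation they solve. With the equation, the same method gives the following complement. It answers in the negative the question, left open in \cite{D}, whether the rates obtained there are sharp.

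\begin{proposition}\label{prop:rate}
In Theorems \ref{thm:action}(i) and \ref{thm:energy}(i), $\eps^{s(p)}$ can be replaced by $\eps^2$ for all small $\eps$ at which a positive ground state exists.
\end{proposition}

As recalled in \cite[Section 2]{D}, such ground states exist for every $\eps>0$.

Section \ref{sec:est} compares functions on $\Ge$ and on $\R^d$, and Section \ref{sec:proof} deduces the two theorems. Section \ref{sec:rate}, on which they do not depend, proves Proposition \ref{prop:rate}.

\medskip
\noindent{\em Notation:} we take $\eps\le1$. Constants, including those in $O(\cdot)$, depend only on $d$, on the exponents and on the fixed $\omega$ or $\mu$. For $u$ on $\Ge$ and $v$ on $\R^d$ we set
\[
\|u\|_q^q:=\f{\eps^{d-1}}d\int_{\Ge}|u|^q,\quad T(u):=\eps^{d-1}\int_{\Ge}|u'|^2,\qquad
\|v\|_q^q:=\int_{\R^d}|v|^q,\quad T(v):=\int_{\R^d}|\nabla v|^2,
\]
and on either domain
\[
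Q_\lambda(u):=T(u)+\lambda\|u\|_2^2,\qquad N(u):=Q_1(u)^{1/2},\qquad E(u):=\f12T(u)-\f1p\|u\|_p^p .
\]
Finally, $\kappa:=\f12-\f1p$.

\section{Restriction and extension estimates}\label{sec:est}

For $j=1,\dots,d$, let $\pi_j:\R^d\to\Ge$ be the map that keeps the coordinate $x_j$ and rounds every other coordinate down to a multiple of $\eps$. It sends the interior of $C_k$ to an edge of $C_k$ of direction $j$. By Fubini's theorem, $\int_{\R^d}f\circ\pi_j$ equals $\eps^{d-1}$ times the integral of $f$ over all edges of direction $j$. Hence
\begin{equation}\label{eq:fubini}
\|u\|_q^q=\f1d\sum_{j=1}^d\int_{\R^d}|u\circ\pi_j|^q,\qquad T(u)=\sum_{j=1}^d\int_{\R^d}|u'\circ\pi_j|^2 .
\end{equation}

\begin{lemma}\label{lem:restr}
Let $q\ge2$. The restriction $u$ of $\varphi_\omega$ to $\Ge$ satisfies
\[
\|u\|_q^q=\|\varphi_\omega\|_q^q+O(\eps),\qquad T(u)=T(\varphi_\omega)+O(\eps).
\]
\end{lemma}

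\begin{proof}
Let $f$ be $\varphi_\omega^q$ or $(\partial_j\varphi_\omega)^2$. By (A), $|\nabla f|\le Ce^{-c|x|}$. Since $|\pi_j(x)-x|\le\sqrt d\,\eps$, we get $|f\circ\pi_j-f|\le C\eps e^{-c|x|}$. Integrate over $\R^d$ and use \eqref{eq:fubini}.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:ext}
Let $q\in[2,2^*)$. For every $u\in H^1(\Ge)$ we have $\A u\in H^1(\R^d)$ and
\begin{gather}
T(\A u)\le T(u),\label{eq:grad}\\
\|u\|_q\le CN(u),\label{eq:sob}\\
\left|\|\A u\|_q^q-\|u\|_q^q\right|\le C\eps^{s(q)}N(u)^q.\label{eq:comp}
\end{gather}
\end{lemma}

\begin{proof}
{\em Part 1: proof of \eqref{eq:grad}.} The vertices of $S_{k,\sigma}$ form a path in the grid with exactly one edge $e_{k,\sigma,j}$ in each direction $j$. On $S_{k,\sigma}$, which has volume $\eps^d/d!$, the derivative $\partial_j\A u$ is the mean of $u'$ on that edge. By the Cauchy--Schwarz inequality,
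\[
\int_{S_{k,\sigma}}|\partial_j\A u|^2\le\f{\eps^{d-1}}{d!}\int_{e_{k,\sigma,j}}|u'|^2 .
\]
For fixed $\sigma$ and $j$, the edge $e_{k,\sigma,j}=\eps k+e_{0,\sigma,j}$ runs once through all edges of direction $j$. Summing over $k$, $\sigma$ and $j$ gives \eqref{eq:grad}.

\smallskip
{\em Part 2: proof of \eqref{eq:sob}.} Let $\Gamma_k$ be the union of the edges of $C_k$, and let $\delta_u:\R^d\to\R$ be the step function equal to
\[
\delta_k:=\max_{\Gamma_k}u-\min_{\Gamma_k}u
\]
in the interior of $C_k$. There, both $\A u$ and $u\circ\pi_j$ take values between $\min_{\Gamma_k}u$ and $\max_{\Gamma_k}u$. Thus
\begin{equation}\label{eq:point}
|\A u-u\circ\pi_j|\le\delta_u\qquad\text{a.e. in }\R^d,\quad j=1,\dots,d .
\end{equation}
Since $\Gamma_k$ is connected and has length $d2^{d-1}\eps$, we have $\delta_k^2\le\big(\int_{\Gamma_k}|u'|\big)^2\le C\eps\int_{\Gamma_k}|u'|^2$. Each edge lies in $2^{d-1}$ cubes, so $\sum_k\delta_k^2\le C\eps^{2-d}T(u)$. Therefore, for every $r\in[2,\infty)$,
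\begin{equation}\label{eq:osc}
\|\delta_u\|_r=\eps^{\f dr}\Big(\sum_k\delta_k^r\Big)^{\f1r}\le\eps^{\f dr}\Big(\sum_k\delta_k^2\Big)^{\f12}\le C\eps^{1-\f d2+\f dr}\,T(u)^{\f12}.
\end{equation}
The last power of $\eps$ is nonnegative for $r\le2^*$.

By \eqref{eq:point}, \eqref{eq:fubini} and \eqref{eq:osc}, $\|\A u\|_2\le\|u\circ\pi_1\|_2+\|\delta_u\|_2\le CN(u)$. With \eqref{eq:grad}, this shows that $\A u\in H^1(\R^d)$ and $N(\A u)\le CN(u)$. Set $h:=|\A u|+\delta_u$. The Sobolev embedding in $\R^d$ and \eqref{eq:osc} give
\begin{equation}\label{eq:h}
\|h\|_m\le CN(u)\qquad\text{for every finite }m\in[2,2^*].
\end{equation}
As $|u\circ\pi_j|\le h$, \eqref{eq:sob} follows from \eqref{eq:fubini}.

\smallskip
{\em Part 3: proof of \eqref{eq:comp}.} Let $m:=\min\{2(q-1),2^*\}$ and $\f1r:=1-\f{q-1}m$, so that $r\in[2,\infty)$. By \eqref{eq:point} and the mean value theorem, $\big||\A u|^q-|u\circ\pi_j|^q\big|\le qh^{q-1}\delta_u$. Hence \eqref{eq:fubini}, H\"older's inequality, \eqref{eq:osc} and \eqref{eq:h} yield
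\[
\left|\|\A u\|_q^q-\|u\|_q^q\right|\le q\|h\|_m^{q-1}\|\delta_u\|_r\le C\eps^{1+\f d2-\f{d(q-1)}m}N(u)^q .
\]
The exponent of $\eps$ is increasing in $m$. It equals $1$ for $m=2(q-1)$ and $d-\f{d-2}2q$ for $m=2^*$, so it is $s(q)$.
\end{proof}

Note that $s(2)=1$. We also record that, for $p<q<2^*$, H\"older's inequality and \eqref{eq:sob} give
\begin{equation}\label{eq:interp}
\|u\|_p^p\le\|u\|_2^{p-\alpha}\|u\|_q^\alpha\le C\|u\|_2^{p-\alpha}N(u)^\alpha,\qquad\alpha:=\f{q(p-2)}{q-2}<p .
\end{equation}

\section{Convergence of ground states: proof of Theorems \ref{thm:action}--\ref{thm:energy}}\label{sec:proof}

In our notation, $\eps^{d-1}\widetilde J_{\lambda,\Ge}$ and $J_{\lambda,\R^d}$ are both given by $\f12Q_\lambda(u)-\f1p\|u\|_p^p$. The Nehari constraint reads $Q_\lambda(u)=\|u\|_p^p$, and on it the action equals $\kappa\|u\|_p^p$. For $\lambda>0$ and $u\ne0$, the ray $\{tu:t>0\}$ meets the Nehari manifold once, at $t^{p-2}=Q_\lambda(u)/\|u\|_p^p$, and this point maximizes the action on the ray. It follows that
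\begin{equation}\label{eq:levels}
\eps^{d-1}\widetilde\JJ_{\Ge}(\lambda)=\kappa I_\eps(\lambda)^{\f p{p-2}},\qquad\JJ_{\R^d}(\lambda)=\kappa I_0(\lambda)^{\f p{p-2}},
\end{equation}
where $I_\eps(\lambda)$ and $I_0(\lambda)$ are the infima of $Q_\lambda(u)/\|u\|_p^2$ on $H^1(\Ge)\setminus\{0\}$ and on $H^1(\R^d)\setminus\{0\}$. The second infimum is attained by $\varphi_\lambda$.

The following lemma serves for both theorems.

\begin{lemma}\label{lem:comp}
Let $\lambda,\ell>0$, and let $v_n\in H^1(\R^d)$ be nonnegative functions such that
\[
\|v_n\|_p^p\to\ell,\qquad\limsup_nQ_\lambda(v_n)\le\ell,\qquad\kappa\ell\le\JJ_{\R^d}(\lambda).
\]
Then, up to a subsequence and translations, $v_n\to\varphi_\lambda$ in $H^1(\R^d)$.
\end{lemma}

\begin{proof}
Write $I=I_0(\lambda)$. By \eqref{eq:levels}, the last assumption says that $\ell\le I\ell^{2/p}$. By (C) we may assume that $v_n\rightharpoonup v\geq0$, with $a:=\|v\|_p^p\in(0,\ell]$ and $\|v_n-v\|_p^p\to\ell-a$. Weak convergence gives $Q_\lambda(v_n)=Q_\lambda(v)+Q_\lambda(v_n-v)+o(1)$, so that
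\[
Ia^{2/p}+I(\ell-a)^{2/p}\le Q_\lambda(v)+\limsup_nQ_\lambda(v_n-v)\le\ell\le I\ell^{2/p}.
\]
Since $2/p<1$ and $a>0$, this forces $a=\ell$. Then $Q_\lambda(v)\ge I\ell^{2/p}$, and the same chain shows that $Q_\lambda(v)=\ell$ and $Q_\lambda(v_n-v)\to0$. Thus $v$ lies on the Nehari manifold and has action $\kappa\ell\le\JJ_{\R^d}(\lambda)$. By (A), it is a translate of $\varphi_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
(i) Testing with the restriction of $\varphi_\omega$, Lemma \ref{lem:restr} gives $I_\eps(\omega)\le I_0(\omega)+C\eps$. Conversely, take $u\in H^1(\Ge)$ with $\|u\|_p=1$ and $Q_\omega(u)\le I_\eps(\omega)+\eps$. Then $N(u)\le C$, and Lemma \ref{lem:ext} with $q=p$ and $q=2$ gives
\[
I_0(\omega)\big(1-C\eps^{s(p)}\big)\le I_0(\omega)\|\A u\|_p^2\le Q_\omega(\A u)\le Q_\omega(u)+C\eps\le I_\eps(\omega)+(C+1)\eps .
\]
Hence $I_\eps(\omega)=I_0(\omega)+O(\eps^{s(p)})$, and (i) follows from \eqref{eq:levels}.

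\smallskip
(ii) By (i), $Q_\omega(u_\eps)=\|u_\eps\|_p^p\to\ell:=\JJ_{\R^d}(\omega)/\kappa$. By Lemma \ref{lem:ext}, along any sequence $\eps_n\to0$ the functions $\A u_{\eps_n}$ satisfy the assumptions of Lemma \ref{lem:comp} with $\lambda=\omega$. So every such sequence has a subsequence along which
\[
\inf_{x\in\R^d}\|\A u_\eps(\cdot-x)-\varphi_\omega\|_{H^1(\R^d)}\to0 .
\]
This infimum therefore tends to $0$ as $\eps\to0$, and we choose $x_\eps$ attaining it up to an error $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Write $\EE_0:=\EE_{\R^d}(\mu)<0$ and
\[
\EE_\eps:=\eps^{d-1}\widetilde\EE_{\Ge}\left(\f{d\mu}{\eps^{d-1}}\right)=\inf\left\{E(u)\,:\,u\in H^1(\Ge),\ \|u\|_2^2=\mu\right\}.
\]

(i) By Lemma \ref{lem:restr}, the restriction of $\phi_\mu$ satisfies the constraint after multiplication by a factor $1+O(\eps)$, and testing with it gives $\EE_\eps\le\EE_0+C\eps$.

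As $q\to2^*$, the exponent $\alpha$ in \eqref{eq:interp} tends to $\f d2(p-2)<2$. Fix $q$ with $\alpha<2$. On the constraint we then have $E(u)\ge\f12N(u)^2-\f\mu2-CN(u)^\alpha$. Hence $\EE_\eps$ is finite, and
\begin{equation}\label{eq:bound}
\|u\|_2^2=\mu,\quad E(u)\le0\qquad\Longrightarrow\qquad N(u)\le C .
\end{equation}
Take $u$ with $\|u\|_2^2=\mu$ and $E(u)\le\EE_\eps+\eps$, so that \eqref{eq:bound} applies for small $\eps$. By Lemma \ref{lem:ext}, $t\A u$ has mass $\mu$ for some $t=1+O(\eps)$, and
\[
\EE_0\le E(t\A u)\le E(u)+C\eps^{s(p)}\le\EE_\eps+(C+1)\eps^{s(p)} .
\]

(ii) Set $\lambda_\eps:=d\,\mathcal L_{\Ge}(u_\eps)=\big(\|u_\eps\|_p^p-T(u_\eps)\big)/\mu$. This definition gives
\begin{equation}\label{eq:lambda}
Q_{\lambda_\eps}(u_\eps)=\|u_\eps\|_p^p,\qquad\kappa\|u_\eps\|_p^p=\EE_\eps+\f{\lambda_\eps\mu}2 .
\end{equation}
By \eqref{eq:bound} and \eqref{eq:sob}, any sequence $\eps_n\to0$ has a subsequence along which $\|u_\eps\|_p^p\to\ell$ and $\lambda_\eps\to\lambda$, and by (i) these limits satisfy $\kappa\ell=\EE_0+\lambda\mu/2$. Since $\EE_0<0$ and $\|u_\eps\|_p^p\ge-p\,\EE_\eps$, both $\lambda$ and $\ell$ are positive. Choose $t>0$ such that $t\varphi_\lambda$ has mass $\mu$. As $\varphi_\lambda$ maximizes the action on its ray,
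\[
\kappa\ell\le E(t\varphi_\lambda)+\f{\lambda\mu}2=J_{\lambda,\R^d}(t\varphi_\lambda)\le\JJ_{\R^d}(\lambda).
\]
Moreover, by Lemma \ref{lem:ext} and \eqref{eq:lambda},
\[
\|\A u_\eps\|_2^2\to\mu,\qquad\|\A u_\eps\|_p^p\to\ell,\qquad Q_\lambda(\A u_\eps)\le\ell+o(1).
\]
Lemma \ref{lem:comp} now shows that, up to a further subsequence and translations, $\A u_\eps\to\varphi_\lambda$ in $H^1(\R^d)$. In particular $\varphi_\lambda$ has mass $\mu$, so $\lambda=\omega_\mu$ and $\varphi_\lambda=\phi_\mu$ by (B). These limits do not depend on the sequence. Hence $\lambda_\eps\to\omega_\mu$ as $\eps\to0$, and the points $x_\eps$ are found as in the previous proof.
\end{proof}

\section{A second order rate: proof of Proposition \ref{prop:rate}}\label{sec:rate}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Let $\eps$ be small and let $u$ be a positive ground state of either problem. By Section \ref{sec:proof}, $N(u)\le C$ and $1/C\le\|u\|_p\le C$. We show that
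\begin{equation}\label{eq:second}
\|\A u\|_q^q=\|u\|_q^q+O(\eps^2)\qquad\text{for }q\in\{2,p\},
\end{equation}
and that the errors in Lemma \ref{lem:restr} are $O(\eps^2)$. This suffices: if the exact minimizers $u/\|u\|_p$ and $u$ replace the approximate ones in the proofs of Theorems \ref{thm:action}(i) and \ref{thm:energy}(i), every error term there becomes $O(\eps^2)$.

\smallskip
{\em Part 1: one step of Moser's iteration.} With $\lambda=\omega$ or $\lambda=\lambda_\eps$, so that $0<\lambda\le C$, the Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
d\int_{\Ge}u'\psi'+\lambda\int_{\Ge}u\psi=\int_{\Ge}u^{p-1}\psi\qquad\forall\psi\in H^1(\Ge).
\end{equation}
Functions in $H^1(\Ge)$ are bounded, so $\psi:=u^{p-1}$ and $w:=u^{p/2}$ belong to $H^1(\Ge)$. Also $\|w\|_2^2=\|u\|_p^p\le C$. By \eqref{eq:EL}, H\"older's inequality for $u^{2p-2}=u^{p-2}w^2$, and \eqref{eq:interp},
\[
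\f{4(p-1)}{p^2}\,T(w)\le\|u\|_{2p-2}^{2p-2}\le\|u\|_p^{p-2}\|w\|_p^2\le C\big(1+T(w)\big)^{\alpha/p}.
\]
Since $\alpha<p$, both $T(u^{p/2})$ and $\|u\|_{2p-2}$ are bounded uniformly in $\eps$.

\smallskip
{\em Part 2: proof of \eqref{eq:second}.} We compare both sides with
\[
\Sigma:=\eps^d\sum_{k\in\Z^d}u(\eps k)^q=\int_{\R^d}\A(u^q).
\]
The equality holds because the nodal basis functions of the triangulation are translates of one another and add up to $1$, so that each has integral $\eps^d$.

On each edge $e$, the trapezoidal rule approximates $\int_eu^q$ with error at most $\eps^2\int_e|(u^q)''|$. By \eqref{eq:EL}, $u''=(\lambda u-u^{p-1})/d$ on $e$, whence $|(u^q)''|\le C\big(|(u^{q/2})'|^2+u^q+u^{p+q-2}\big)$. Each vertex lies on $2d$ edges, so summing over $e$ and using Part 1 gives
\[
\left|\|u\|_q^q-\Sigma\right|\le C\eps^2\left(T(u^{q/2})+\|u\|_q^q+\|u\|_{p+q-2}^{p+q-2}\right)\le C\eps^2 .
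\]
Next, let $x\in C_k$, $a:=\min_{\Gamma_k}u$ and $b:=\max_{\Gamma_k}u$. The numbers $\A u(x)$ and $\A(u^q)(x)$ are averages, with the same weights, of values $t_i\in[a,b]$ and of their powers $t_i^q$. Expanding $t^q$ around $\A u(x)$, the linear terms cancel, and
\[
0\le\A(u^q)(x)-(\A u(x))^q\le Cb^{q-2}(b-a)^2\le C\big(b^{q/2}-a^{q/2}\big)^2 .
\]
The last bracket is the oscillation of $u^{q/2}$ on $\Gamma_k$. By \eqref{eq:osc} for $u^{q/2}$ with $r=2$, we get $0\le\Sigma-\|\A u\|_q^q\le C\eps^2T(u^{q/2})\le C\eps^2$. This proves \eqref{eq:second}.

\smallskip
{\em Part 3: the restriction.} The function $z=\partial_j\varphi_\omega$ solves $\Delta z=\big(\omega-(p-1)\varphi_\omega^{p-2}\big)z$, whose coefficient is bounded and uniformly H\"older continuous. By (A) and interior Schauder estimates, the first and second derivatives of $z$ decay exponentially. Hence the functions $f$ in the proof of Lemma \ref{lem:restr} satisfy $|D^2f|\le Ce^{-c|x|}$. Formula \eqref{eq:fubini} remains true if $\pi_j$ rounds to the nearest multiple of $\eps$. With this choice,
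\[
f(x)-f(\pi_j(x))=\nabla f(\pi_j(x))\cdot(x-\pi_j(x))+O\big(\eps^2e^{-c|x|}\big).
\]
The linear term has zero integral, because it is odd about $\pi_j(x)$ on each fibre of $\pi_j$. So the errors in Lemma \ref{lem:restr} are $O(\eps^2)$.
\end{proof}

\end{document}
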